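# Polynomial-time codes for the full capacity region of multi-source network error correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikaliotis et al. determined the capacity region for multicasting from $s$ sources against an omniscient adversary who corrupts $z$ links. Their efficiently decodable codes have packet length and running time exponential in $s$, and they left open whether this can be avoided. We show that it can. We construct explicit end-to-end codes that come within $\varepsilon$ of any point of the region, with packet length and deterministic decoding time polynomial in $s$, the network size and $1/\varepsilon$. We also remove all randomness from the network code. The result is a single zero-error scheme, over any finite field, that works on every network of a given size satisfying the cut conditions.

## 1. Introduction

### 1.1 The problem

A network is a directed acyclic multigraph with at most $\mu$ edges. Each edge carries one packet of $\ell$ symbols from $\mathbb F_q$. There are $s$ independent messages. Message $i$ is known at a nonempty set $\mathcal V_i$ of nodes, and it has rate $R_i$ if it consists of $R_i\ell$ symbols. Messages of rate zero are deleted.

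Every sink in a set $\mathcal T$, disjoint from the $\mathcal V_i$, wants all the messages. An omniscient adversary knows the network, the code and the messages. It may alter the packets on any $z$ edges, where $z\ge1$.

For $S\subseteq[s]$, let $m_S$ be the minimum, over the sinks, of the min-cut between $\bigcup_{i\in S}\mathcal V_i$ and the sink. For a vector $v$, write $v(S)=\sum_{i\in S}v_i$. When each $\mathcal V_i$ is a single node, Dikaliotis, Ho, Jaggi, Vyetrenko, Yao, Effros, Kliewer and Erez [1, Theorem 2] proved that the capacity region is

$$R(S)\le m_S-2z\qquad\text{for all nonempty }S\subseteq[s].\tag{1}$$

Necessity is the network Singleton bound [2], applied to the messages in $S$ with the other messages fixed. It holds equally for general $\mathcal V_i$. The difficulty in achieving (1) is that sources which cannot cooperate must share a single redundancy of $2z$ packets.

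### 1.2 Previous results

For one source, polynomial-time codes are given in [3, 4]. For several sources, [1] gives two constructions, both using random linear network coding.

- The first is decoded by exhaustive search.
- The second uses Gabidulin codes over a tower of $s$ field extensions. Its packet length is at least $\prod_i(R_i+2z)\ge3^s$.

The conclusion of [1] states: "A problem that remains open is that of computationally efficient codes for the omniscient adversarial case with a large number of sources."

Ravagnani and Kschischang [5] developed a zero-error theory and achieved the integer points of the region, with schemes that build on the field towers of [1].

Halbawi, Ho and Duursma [6] constructed distributed subcodes of a Gabidulin code for up to three messages. Codes with support-constrained generator matrices [7, 8] extend this approach to more messages. In this approach the stacked transmissions form a codeword of one code, and dimensions lost inside the network count as erasures.

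Bounded-distance decoding of the stacked code cannot reach (1) in general. Suppose independent sources inject $n_i\ge R_i+2z$ packets each. The stacked code has distance at most $\min_i(n_i-R_i)+1$. A sink with $N$ incoming edges must correct $z$ errors and $\sum_i n_i-N$ erasures. This forces $N\ge R([s])+2sz$, whereas (1) permits $N=R([s])+2z$.

Deterministic distributed codes for error-free networks were given in [9], with high computational complexity in general.

To my knowledge, no previous code achieves (1) on general networks in time polynomial in $s$.

### 1.3 New results

For matrices $T_1,\dots,T_s$ with the same number of rows, write $T=[T_1|\cdots|T_s]$. Let $T_S$ consist of the blocks indexed by $S$.

**Theorem 1 (end-to-end codes).** Let $q$ be a prime power and $0<\varepsilon<1$. Let $z$, $R_i$ and $n_i\ge R_i+2z$ be positive integers, and put $n=\sum_i n_i$. There are a length

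$$\ell=O\!\left(zn^4\varepsilon^{-5}\bigl(1+\log_q(n/\varepsilon)\bigr)\right),$$

$s$ separate encoders, and a decoder with the following properties.

1. Encoder $i$ maps a message of at least $(1-\varepsilon)R_i\ell$ symbols to a matrix $Z_i\in\mathbb F_q^{n_i\times\ell}$.
2. Let $T_i\in\mathbb F_q^{N\times n_i}$ and $E\in\mathbb F_q^{N\times\ell}$ be any matrices satisfying
$$\operatorname{rank}E\le z,\qquad \operatorname{rank}T_S\ge R(S)+2z\quad(\emptyset\ne S\subseteq[s]).\tag{2}$$
Given only $Y=\sum_iT_iZ_i+E$, the decoder recovers all the messages.
3. Construction, encoding and decoding are deterministic and take $\operatorname{poly}(n,N,1/\varepsilon)$ operations in $\mathbb F_q$.

Taking $n_i=R_i+2z$ replaces the product $\prod_i(R_i+2z)$ in [1] by a polynomial in the sum $\sum_i(R_i+2z)$.

**Theorem 2 (networks).** Fix $q,s,z,\mu$, a number $0<\varepsilon<1$, and positive reals $R_i\le\mu-2z$. There are two schemes, depending only on these data, with rates at least $R_i-\varepsilon$. Their packet lengths and the number of field operations at every node are $\operatorname{poly}(s,\mu,1/\varepsilon)$. On every network with at most $\mu$ edges that satisfies (1), the following hold.

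**(a)** In the first scheme, nodes use ordinary scalar random linear network coding. Except with probability at most $s(s+1)|\mathcal T|\mu/q$ over the coding coefficients, every sink decodes correctly for all messages and all attacks. For integer $R$, the bound improves to $s|\mathcal T|\mu/q$.

**(b)** The second scheme uses no randomness, and every sink always decodes correctly. The edges carry arbitrary distinct labels from $[\mu]$. A node needs no information about the topology beyond the labels of its own edges. Any $q$ is allowed, including $q=2$.

Part (a) solves the open problem of [1] in its original model, with the same failure bound per sink at integer rates. Part (b) makes the capacity theorem fully explicit and zero-error for unknown topologies.

### 1.4 Method and credit

We build matrix codes in which every small space of codewords has a very large row span. Decoding has two phases. The first confines the transmitted word to a small affine space. The second repeatedly finds a linear map that annihilates the unknown error but distinguishes some of the remaining candidates. The large row span guarantees that such a map exists, and the sink finds one by solving a linear system.

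Lemma 3 uses the folded-Wronskian method of Guruswami and Kopparty [10]. Its use here was suggested by the work of Chatterjee, Ghosh, Gurjar, Raj and Thierauf [11] on matching and noncommutative rank. Lossless dimension expanders were constructed in [13]. A small-subspace expansion lemma close to ours, for different maps over $\mathbb Q((t))$, appears in [12]. The passage from expansion to matrix pencils in Lemma 8 also appears there.

The first decoding phase combines interleaved decoding [14, 3] with subspace-evasive precoding, as in [15]. The second phase is the main new step. It was motivated by shrunk-subspace algorithms [16], but does not use them. All the coding lemmas are proved below.

## 2. Interpolation maps with few relations

Let $\mathbb F$ be a field, and let $\mathcal P_w$ be the space of polynomials over $\mathbb F$ of degree less than $w$. Fix positive integers $(p,w,L)$ and an element $\gamma\in\mathbb F^*$ of order at least $(p+1)w+L$.

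Split the initial terms of $1,\gamma,\gamma^2,\dots$ into consecutive *runs*: first $\Omega_0,\dots,\Omega_p$, each of length $w$, and then $\Lambda$, of length $L$.

For $f\in\mathcal P_w$ and $1\le j\le p$, let $I_jf\in\mathcal P_{(p+1)w}$ be the unique polynomial that equals $f$ on $\Omega_j$ and vanishes on every other $\Omega_k$, including $\Omega_0$. Define linear maps

$$\Gamma_j:\mathcal P_w\to\mathbb F^L,\qquad \Gamma_jf=\bigl((I_jf)(y)\bigr)_{y\in\Lambda}.$$

We call these the maps with parameters $(p,w,L)$. A *relation* is a tuple $(f_1,\dots,f_p)\in\mathcal P_w^p$ with $\sum_j\Gamma_jf_j=0$.

**Lemma 3.** Let $\phi_1,\dots,\phi_r$ be a basis of a subspace $B\subseteq\mathcal P_w$. If $B^p$ contains $u\ge1$ linearly independent relations, then

$$u\bigl(L-(p+2)(r+u)\bigr)<\sum_{a=1}^r\deg\phi_a.$$

*Proof.* To a relation in $B^p$ associate the polynomial $g=\sum_jI_jf_j$. It equals $f_j$ on $\Omega_j$, and it vanishes on $\Omega_0$ and on $\Lambda$. Since $f_j$ is determined by its values on $\Omega_j$, this association is injective. We obtain independent polynomials $g_1,\dots,g_u$.

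No nonzero member of $B$ vanishes on $\Omega_0$. Hence the $d=r+u$ polynomials

$$(F_1,\dots,F_d)=(\phi_1,\dots,\phi_r,g_1,\dots,g_u)$$

are independent. Put

$$W(x)=\det\bigl(F_a(\gamma^tx)\bigr)_{0\le t<d,\ 1\le a\le d}.$$

To see that $W\ne0$, change to a monic basis of the same span with distinct degrees $e_1,\dots,e_d<(p+1)w$. This multiplies $W$ by a nonzero constant. The coefficient of $x^{\sum e_a}$ is now the Vandermonde determinant $\det(\gamma^{te_a})$, which is nonzero. The original basis gives

$$\deg W\le\sum_a\deg\phi_a+u(p+1)w.$$

Call $\xi$ good if $\xi,\gamma\xi,\dots,\gamma^{d-1}\xi$ lie in a single run. A run of length $\lambda$ contains more than $\lambda-d$ good points. So there are more than $(p+1)w+L-(p+2)d$ good points in total.

On each run, each $g_k$ agrees with some member of $B$. At a good point $\xi$, the last $u$ columns of the matrix therefore lie in the span of the first $r$. After constant column operations, these $u$ columns are divisible by $x-\xi$. Thus $(x-\xi)^u$ divides $W$, and

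$$u\bigl((p+1)w+L-(p+2)d\bigr)<\deg W.$$

Comparing the two bounds proves the lemma. ∎

**Choice of field.** We will need an element of order at least $\omega$, for a polynomially bounded $\omega$. Take $\mathbb F$ to be the smallest extension of $\mathbb F_q$ with more than $\omega^2$ elements. Its degree is at most $1+2\log_q\omega$.

If the extension is proper, it has at most $\omega^4$ elements and can be constructed by exhaustive search. Fewer than $\omega^2$ nonzero elements have order below $\omega$. Testing $\omega^2$ nonzero elements therefore finds a suitable $\gamma$ in deterministic polynomial time.

## 3. Matrix codes with large row spans

Partition $[n]$ into consecutive sets $J_1,\dots,J_s$ with $|J_i|=n_i$, and write $i(j)=i$ for $j\in J_i$. Fix an integer $H\ge n$ and put

$$c=2(n+2)H.$$

Let $\kappa$ be an integer vector with $1\le\kappa_i\le n_i$, and let $L>c$. Using the maps with parameters $(n,nL,L)$, define

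$$\mathcal C_i(\kappa,L)=\bigl\{(\Gamma_jf)_{j\in J_i}:\ f\in\mathcal P_{\kappa_i(L-c)}\bigr\}\subseteq\mathbb F^{n_i\times L}.$$

Here the vectors $\Gamma_jf$ are the rows of the matrix. Let $\mathcal C(\kappa,L)\subseteq\mathbb F^{n\times L}$ consist of the matrices obtained by stacking one word from each $\mathcal C_i$. Let $\mathcal C_i^M\subseteq\mathbb F^{n_i\times LM}$ consist of the matrices formed by $M$ words of $\mathcal C_i$ placed side by side.

**Lemma 4.**

**(i)** The map $f\mapsto(\Gamma_jf)_{j\in J_i}$ is injective on $\mathcal P_{\kappa_i(L-c)}$. Thus $\dim\mathcal C_i=\kappa_i(L-c)$.

**(ii)** Let $\mathcal A_i\subseteq\mathcal C_i^M$ be subspaces of dimensions $r_i$. Suppose $h=\sum_i\kappa_ir_i$ satisfies $1\le h\le H$. Then the span $\mathcal R$ of all rows of all matrices in all the $\mathcal A_i$ satisfies

$$\dim\mathcal R\ge\sum_i n_ir_i-h+1.$$

**(iii)** Let $Q=[Q_1|\cdots|Q_s]$, where $Q_i$ has $n_i$ columns. If $\operatorname{rank}Q_S\ge\kappa(S)$ for all nonempty $S$, then $V\mapsto QV$ is injective on $\mathcal C(\kappa,L)$.

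*Proof.* (i) Suppose $f\ne0$ maps to zero. Then $\langle f\rangle^n$ contains $n_i\ge\kappa_i$ independent relations. Lemma 3 with $r=1$ and $u=\kappa_i$ gives $c<(n+2)(1+\kappa_i)$. This contradicts the choice of $c$.

(ii) The space $\mathcal R$ is the image of the map

$$\sigma:\bigoplus_{j=1}^n\mathcal A_{i(j)}\to\mathbb F^{LM},\qquad (a_j)_j\mapsto\sum_j\operatorname{row}_j(a_j),$$

where the rows of a matrix in $\mathcal A_i$ are indexed by $J_i$. The domain has dimension $\sum_i n_ir_i$. It suffices to show that $\dim\ker\sigma<h$.

First let $M=1$. By (i), we may identify each $\mathcal A_i$ with a space of polynomials. Let $B$ be the sum of these spaces, and choose a basis of $B$ from the union of their bases. This basis has at most $h$ members. Their degrees sum to at most $\sum_i r_i\kappa_i(L-c)=h(L-c)$.

The kernel of $\sigma$ consists of relations in $B^n$. If it contained $h$ independent relations, Lemma 3 would give

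$$h\bigl(L-2(n+2)h\bigr)<h(L-c).$$

This contradicts $h\le H$.

Now let $M$ be arbitrary. For $1\le t\le M$, let $\mathcal A_i^t\subseteq\mathcal C_i$ consist of the $t$-th blocks of those members of $\mathcal A_i$ whose first $t-1$ blocks vanish. Then $\sum_t\dim\mathcal A_i^t=r_i$. Hence the numbers $h_t=\sum_i\kappa_i\dim\mathcal A_i^t$ sum to $h$.

Define $K^t$ from $K=\ker\sigma$ in the same way, taking blocks in all $n$ components simultaneously. Then $\sum_t\dim K^t=\dim K$. Moreover, $K^t$ lies in the kernel of the one-block map for the spaces $\mathcal A_i^t$. So $K^t=0$ if $h_t=0$, and $\dim K^t\le h_t-1$ otherwise. Summing gives $\dim K\le h-1$.

(iii) Let $V\ne0$ have blocks $V_i\in\mathcal C_i$, and put $S=\{i:V_i\ne0\}$. Apply (ii) to $\mathcal A_i=\langle V_i\rangle$, for which $h=\kappa(S)\le n\le H$. It shows that the stacked matrix $V_S$ has left kernel of dimension less than $\kappa(S)$. This kernel cannot contain all the rows of $Q_S$. Hence $QV=Q_SV_S\ne0$. ∎

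## 4. Proof of Theorem 1: the encoders

Set

$$\theta=\lceil3/\varepsilon\rceil,\qquad H=2\theta n,\qquad c=2(n+2)H,$$
$$L=\theta c,\qquad M=8\theta zL,\qquad L'=2cH,\qquad D_i=R_i(L-c).$$

We use interpolation maps with parameters $(n,nL,L)$, $(n,nL',L')$ and $(D_i,M,8zLD_i)$. Choose $\mathbb F$ and $\gamma$ as in Section 2, large enough for all of them. The degree of $\mathbb F$ over $\mathbb F_q$ is $\delta=O(1+\log_q(n/\varepsilon))$.

Group the symbols of each packet into elements of $\mathbb F$. This commutes with left multiplication by matrices over $\mathbb F_q$. The ranks of the $T_S$ are unchanged over $\mathbb F$. The error still has rank at most $z$, because it has a left factor over $\mathbb F_q$ with $z$ columns. So (2) remains true, and from now on we work over $\mathbb F$.

### The outer code

Regard the rows of a $D_i\times M$ array as coefficient vectors of polynomials in $\mathcal P_M$. Let $\mathcal O_i\subseteq\mathbb F^{D_i\times M}$ be the space of arrays whose rows form a relation for the maps with parameters $(D_i,M,8zLD_i)$.

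**Lemma 5.** We have $\dim\mathcal O_i\ge(1-1/\theta)D_iM$. If $B\subseteq\mathbb F^M$ is a subspace of dimension at most $zL$, then the arrays in $\mathcal O_i$ with all rows in $B$ form a space of dimension less than $4\theta z/R_i$.

*Proof.* The code is defined by $8zLD_i=D_iM/\theta$ linear equations. This proves the first claim.

Let $d$ be the dimension in the second claim. Assume $d\ge1$, and put $u=\min(d,zL)$. Since $D_i\ge2$,

$$(D_i+2)(\dim B+u)\le4zLD_i.$$

Lemma 3 gives $4zLD_i\,u<zLM$. Using $D_i\ge R_iL/2$, we obtain

$$u<\frac{M}{4D_i}\le\frac{4\theta z}{R_i}\le zL.$$

Thus $u=d$, and the claim follows. ∎

### Transmission

The message of source $i$ is an array $m_i\in\mathcal O_i$. The source reads each of its $M$ columns as a polynomial in $\mathcal P_{D_i}$ and encodes that polynomial in $\mathcal C_i(R,L)$. Placing the results side by side gives

$$X_i\in\mathcal C_i(R,L)^M.$$

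The map $m_i\mapsto X_i$ is linear, and it is injective by Lemma 4(i). The source sends

$$Z_i=[\,\text{rows }J_i\text{ of }I_n\mid X_i\,].$$

Over $\mathbb F$, the packet length is

$$\ell_0=n+LM=n+128z\theta^5n^2(n+2)^2.$$

Since $LM\ge(1-1/\theta)\ell_0$, the message length is at least

$$(1-1/\theta)^2R_iLM\ge(1-1/\theta)^3R_i\ell_0\ge(1-\varepsilon)R_i\ell_0.$$

Taking $\ell=\delta\ell_0$ gives the length and rate claimed in Theorem 1.

## 5. Proof of Theorem 1: the decoder

Stack the $X_i$ into a matrix $X$, so that $Y=T[I_n|X]+E$. Split off the first $n$ columns by writing $Y=[\widehat T|\widehat Y]$ and $E=[E_1|E_2]$. Then

$$\widehat T=T+E_1,\qquad \widehat Y=\widehat TX+F,\qquad F=E_2-E_1X.$$

Let $U$ be the column space of $E$. It has dimension at most $z$ and contains the columns of both $E_1$ and $F$. The decoder knows $\widehat T$ and $\widehat Y$. It does not know $T$, $U$ or $F$.

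The next lemma lets the decoder test whether a linear operation has removed the error. Write $\mathbf 1_j$ for the $j$-th unit vector in $\mathbb Z^s$.

**Lemma 6.** Let $\mathcal W$ be either $\mathcal C(R,L)$ or $\mathcal C(R+z\mathbf 1_j,L')$ for some $j$. Suppose $Y'=\widehat TV+F'$, where $V\in\mathcal W$ and the columns of $F'$ lie in $U$. Then

$$Y'\in\widehat T\mathcal W\iff F'=0.$$

In that case, $V$ is the unique member of $\mathcal W$ with $\widehat TV=Y'$.

*Proof.* Let $P$ be a matrix with kernel $U$. Then $P\widehat T=PT$, and (2) gives

$$\operatorname{rank}(PT_S)\ge R(S)+z$$

for every nonempty $S$. By Lemma 4(iii), multiplication by $P\widehat T$ is injective on $\mathcal W$.

Suppose $Y'=\widehat TV'$ with $V'\in\mathcal W$. Then $P\widehat T(V'-V)=PF'=0$. Hence $V'=V$ and $F'=0$. The converse is immediate. ∎

### Phase 1: reduction to a small affine space

Split $\widehat Y$, $X$ and $F$ into $M$ blocks of width $L$, indicated by superscripts. The decoder computes the subspace

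$$\mathcal N=\Bigl\{\lambda\in\mathbb F^M:\ \sum_t\lambda_t\widehat Y^{(t)}\in\widehat T\,\mathcal C(R,L)\Bigr\}.$$

By Lemma 6, $\mathcal N$ is the kernel of $\lambda\mapsto\sum_t\lambda_tF^{(t)}$. This map takes values in $U^L$, so $\dim\mathcal N^\perp\le zL$.

For each $\lambda$ in a basis of $\mathcal N$, Lemma 6 also lets the decoder compute $\sum_t\lambda_tX^{(t)}$. Inverting the map of Lemma 4(i) gives $m_i\lambda$ for every $i$.

These equations confine $m_i$ to a known affine subspace of $\mathcal O_i$. Its direction consists of the arrays in $\mathcal O_i$ with all rows in $\mathcal N^\perp$. By Lemma 5, its dimension $r_i$ satisfies $R_ir_i<4\theta z$.

Encode these affine spaces. Since $4\theta zs\le2\theta n=H$, the decoder now knows matrices $X_i^0$ and subspaces $\mathcal A_i\subseteq\mathcal C_i(R,L)^M$ such that

$$X_i\in X_i^0+\mathcal A_i,\qquad r_i=\dim\mathcal A_i,\qquad h:=\sum_iR_ir_i\le H.\tag{3}$$

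### Phase 2: removing the remaining ambiguity

Suppose (3) holds with $h>0$. Choose $j$ with $r_j\ge1$. Put

$$\kappa=R+z\mathbf 1_j,\qquad \mathcal W_i=\mathcal C_i(\kappa,L'),\qquad \mathcal W=\mathcal C(\kappa,L').$$

These auxiliary codes are used only by the decoder. Stack the $X_i^0$ into a matrix $X^0$.

Call $\Psi\in\mathbb F^{LM\times L'}$ a *probe* if it satisfies:

- **(P1)** $a\Psi\in\mathcal W_i$ for every $i$ and every $a\in\mathcal A_i$.
- **(P2)** $(\widehat Y-\widehat TX^0)\Psi\in\widehat T\mathcal W$.
- **(P3)** $a\Psi\ne0$ for some $i$ and some $a\in\mathcal A_i$.

Conditions (P1) and (P2) are homogeneous linear conditions on $\Psi$ that involve only data known to the decoder. The matrices that fail (P3) form a subspace. So if a probe exists, any basis of the solution space of (P1) and (P2) contains one.

**Lemma 7.** A probe exists. From any probe, the decoder can compute new affine spaces satisfying (3) with a smaller value of $h$.

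*Proof.* For any $\Psi$ satisfying (P1), we have

$$(\widehat Y-\widehat TX^0)\Psi=\widehat TV+F\Psi,\qquad V:=(X-X^0)\Psi\in\mathcal W.\tag{4}$$

The columns of $F\Psi$ lie in $U$. By Lemma 6, condition (P2) is then equivalent to $F\Psi=0$.

*Existence.* Let $\mathcal R$ be the span of all rows of all matrices in the $\mathcal A_i$. Consider the linear maps $\psi:\mathcal R\to\mathbb F^{L'}$, applied to matrices row by row. By Lemma 4(ii) for the codes $\mathcal C_i(R,L)$, these maps form a space of dimension at least

$$L'\Bigl(\sum_i n_ir_i-h+1\Bigr).$$

First require $\psi(a)\in\mathcal W_i$ for every $i$ and every $a$ in a basis of $\mathcal A_i$. By Lemma 4(i), the number of linear equations imposed is at most

$$\sum_i r_i\bigl(n_iL'-\kappa_i(L'-c)\bigr)\le L'\sum_i n_ir_i-(h+z)(L'-c).$$

Here we used $\sum_i\kappa_ir_i=h+zr_j\ge h+z$.

Next require $\psi$ to vanish on $\mathcal R\cap\operatorname{rowspace}(F)$. Since $\operatorname{rank}F\le z$, this imposes at most $zL'$ further equations.

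The remaining space of maps has dimension at least

$$L'(1-h)+(h+z)(L'-c)-zL'=L'-c(h+z).$$

This is positive, because $h+z<2H$ and $L'=2cH$.

Choose a nonzero solution $\psi$. Extend it to $\mathcal R+\operatorname{rowspace}(F)$ by making it zero on $\operatorname{rowspace}(F)$, and then extend it linearly to $\mathbb F^{LM}$. Its matrix $\Psi$ satisfies (P1), (P3) and $F\Psi=0$. It is therefore a probe.

*Progress.* Let $\Psi$ be any probe. By (4) and Lemma 6, the decoder can compute the blocks $V_i=(X_i-X_i^0)\Psi$ of $V$. It replaces the $i$-th affine space by

$$\{X_i^0+a:\ a\in\mathcal A_i,\ a\Psi=V_i\}.$$

This space still contains $X_i$. Its direction is $\{a\in\mathcal A_i:a\Psi=0\}$. By (P3), at least one direction has become strictly smaller, so $h$ decreases. ∎

After at most $H$ rounds we have $h=0$. The decoder then knows every $X_i$, and hence every message.

Apart from the choice of field, all steps consist of interpolation, matrix multiplication and Gaussian elimination. All the matrices have size polynomial in $n$, $N$ and $\theta$. This proves Theorem 1. ∎

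## 6. Proof of Theorem 2

### 6.1 Reduction to a rank condition

View each packet as a matrix with $b$ rows over a field $\mathbb F\supseteq\mathbb F_q$. Both $b$ and $\mathbb F$ are chosen below. Message $i$ is encoded into $\mu$ *input packets* $y_{(i,1)},\dots,y_{(i,\mu)}$. Together they form a matrix $Z_i$ with $b\mu$ rows, which every node of $\mathcal V_i$ can compute.

An input $(i,a)$ *feeds* an edge $e$ if the tail of $e$ lies in $\mathcal V_i$. An edge feeds $e$ if its head is the tail of $e$. The network code is

$$y_e=\sum_{\alpha\text{ feeds }e}G_{\alpha,e}\,y_\alpha,\qquad G_{\alpha,e}\in\mathbb F^{b\times b}.\tag{5}$$

The adversary adds arbitrary packets on at most $z$ edges. By linearity, each sink receives a matrix $Y=\sum_iT_iZ_i+E$ with at most $b\mu$ rows, where $\operatorname{rank}E\le bz$.

Suppose that, for an integer $\Delta\ge0$ and $b=\lceil2(\Delta+1)/\varepsilon\rceil$, every sink has

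$$\operatorname{rank}T_S\ge b\bigl(R(S)+2z\bigr)-\Delta\qquad(\emptyset\ne S\subseteq[s]).\tag{6}$$

Put $R_i'=\lfloor bR_i\rfloor-\Delta$. If $R_i'\le0$, then $R_i<\varepsilon$, and we drop message $i$ and use zero input packets for it.

For the remaining messages, (6) gives $\operatorname{rank}T_S\ge R'(S)+2bz$. Apply Theorem 1 over $\mathbb F$ with rates $R_i'$, error bound $bz$, $n_i=b\mu$, and accuracy $\varepsilon/(2\mu)$. Since $R_i\le\mu$, the resulting rates are at least

$$\Bigl(1-\frac{\varepsilon}{2\mu}\Bigr)\frac{R_i'}b\ge R_i-\frac{\Delta+1}b-\frac\varepsilon2\ge R_i-\varepsilon.$$

It remains to establish (6) with $\Delta$ polynomial in $s$ and $\mu$.

### 6.2 Path systems

We use the standard determinant description of linear network codes; see [17]. Let $\Pi$ be a family of $k$ edge-disjoint paths ending at one sink. Suppose each path is assigned its own input, which feeds its first edge. Let $T^\Pi$ be the $bk\times bk$ submatrix of $T$ from these inputs to the last edges of the paths.

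Set all other inputs to zero, and regard the chosen inputs and all the $y_e$ as unknown vectors in $\mathbb F^b$. Consider the equations (5), together with $y_e=0$ on the $k$ last edges. This system has matrix

$$A_0\otimes I_b+\sum_{\alpha,e}A_{\alpha,e}\otimes G_{\alpha,e},\tag{7}$$

where the matrices $A_0$ and $A_{\alpha,e}$ are square, of order at most $2\mu$, and independent of $b$.

Since the network is acyclic, the equations (5) are unitriangular in the $y_e$. Eliminating these unknowns shows that (7) has the same nullity as $T^\Pi$, and the same determinant up to sign.

For $b=1$, routing along the paths makes $T^\Pi$ a permutation matrix. So (7) is nonsingular for some choice of scalar coefficients. For $b=1$, at most $\mu$ rows of (7) involve the coefficients. Hence $\det T^\Pi$ is then a nonzero polynomial in them of degree at most $\mu$.

### 6.3 Random scalar coefficients

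Take $\mathbb F=\mathbb F_q$, $\Delta=0$ and $G_{\alpha,e}=g_{\alpha,e}I_b$, with the $g_{\alpha,e}$ independent and uniform. Then $T=\overline T\otimes I_b$, where $\overline T$ is the scalar transfer matrix.

Fix a sink and an index $j$, and put $v=R+2z\mathbf 1_j$. By (1), $v(S)\le m_S\le\mu$ for every nonempty $S$. Add an auxiliary node for each message $i$, joined to every node of $\mathcal V_i$ by an edge of capacity $\mu$. By max-flow min-cut, there is a fractional flow to the sink with supplies $v_i$ at the auxiliary nodes.

The polytope of flows with arbitrary supplies at these nodes is integral. By Carathéodory's theorem, $v$ is therefore a convex combination of at most $s+1$ supply vectors $v'$ of integral flows. If $R$ is integral, the single vector $v'=v$ suffices.

Each $v'$ gives a path system $\Pi$ that uses $v_i'$ inputs of message $i$. By the Schwartz–Zippel lemma, $\overline T^\Pi$ is singular with probability at most $\mu/q$. If all these matrices are nonsingular, then every $S\ni j$ satisfies

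$$\operatorname{rank}\overline T_S\ge\max_{v'}v'(S)\ge v(S)=R(S)+2z.$$

A union bound over sinks, indices $j$ and vectors $v'$ gives (6) with the stated probabilities. This event does not depend on the messages or the attack. Part (a) follows.

### 6.4 Explicit matrix coefficients

**Lemma 8.** Let $p,\nu,b$ be positive integers, and put $c_0=2(p+3)\nu$. Given an element of $\mathbb F^*$ of order at least $(p+3)b+c_0$, one can construct $G_1,\dots,G_p\in\mathbb F^{b\times b}$ in deterministic polynomial time with the following property. If $A_0,\dots,A_p$ are square matrices of order at most $\nu$, and $A_0+\sum_jg_jA_j$ is nonsingular for some $g\in\mathbb F^p$, then

$$\dim\ker\Bigl(A_0\otimes I_b+\sum_{j=1}^pA_j\otimes G_j\Bigr)\le\nu c_0.$$

*Proof.* Take the maps with parameters $(p+1,b,b+c_0)$, and renumber them $\Gamma_0,\dots,\Gamma_p$. Let $B\subseteq\mathcal P_b$ have dimension $r$, where $1\le r\le\nu$. Then $B^{p+1}$ contains fewer than $r$ independent relations. Otherwise Lemma 3 would give

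$$r\bigl(b+c_0-2(p+3)r\bigr)<rb,$$

contrary to the choice of $c_0$.

The case $r=1$ shows that $\Gamma_0$ is injective. Choose a left inverse $\pi$ of $\Gamma_0$. Identify $\mathcal P_b$ with $\mathbb F^b$, and set $G_j=\pi\Gamma_j$.

We claim that $\sum_{j=0}^pA_j\otimes\Gamma_j$ is injective. Suppose it annihilates a nonzero column $f$ of polynomials. Let $B$ be the span of the entries of $f$, and let $r\le\nu$ be its dimension. Write $f=J\phi$, where $\phi$ lists a basis of $B$ and $J$ is a scalar matrix of rank $r$.

Each row of $[A_0J|\cdots|A_pJ]$ is the coordinate vector of a relation in $B^{p+1}$. The column space of this matrix contains that of $(A_0+\sum_jg_jA_j)J$, so its rank is at least $r$. This gives $r$ independent relations, a contradiction.

Finally,

$$A_0\otimes I_b+\sum_{j=1}^pA_j\otimes G_j=(I\otimes\pi)\sum_{j=0}^pA_j\otimes\Gamma_j,$$

and the kernel of $I\otimes\pi$ has dimension at most $\nu c_0$. ∎

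There are $p=(s+1)\mu^2$ possible pairs consisting of an input or edge label $\alpha$ and an edge label $e$. Put

$$\nu=2\mu,\qquad \Delta=2(p+3)\nu^2,\qquad b=\lceil2(\Delta+1)/\varepsilon\rceil.$$

Choose $\mathbb F$ as in Section 2. Assign the matrices of Lemma 8 to the $p$ pairs in a fixed order. Each node can then compute its coefficients in (5) from its own labels.

Fix a sink and a nonempty set $S$. By Menger's theorem, there are $m_S$ edge-disjoint paths from $\bigcup_{i\in S}\mathcal V_i$ to the sink. Assign each path its own input, belonging to a message in $S$ that is known at the start of the path. This is possible because each message has $\mu\ge m_S$ inputs.

Apply Lemma 8 to (7), with $A_{\alpha,e}=0$ for pairs that do not occur. It shows that $T^\Pi$ has nullity at most $\Delta$. Hence

$$\operatorname{rank}T_S\ge bm_S-\Delta\ge b\bigl(R(S)+2z\bigr)-\Delta.$$

This is (6), and part (b) follows. ∎

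## 7. Limitations

The polynomial bounds have not been optimized. For very few sources, the codes of [1] have shorter packets, and their only rate loss is the header. Our codes approach the boundary of (1) with a gap that decreases as a fixed power of the packet length. We do not settle whether the boundary can be attained exactly, on every known network, with polynomial packet length and polynomial-time decoding.
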